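\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\gamma}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\baselineskip = 14pt

\title[Divergence rate of focusing Gibbs measures]
{An elementary proof of the optimal divergence rate of the focusing Gibbs measures}
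\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the asymptotics, due to Greco, Li, Liang, Oh, and Wang, for the frequency-truncated partition functions of $L^2$-critical and supercritical focusing Gibbs measures on $\T^d$. One argument covers both cases, and it uses no stochastic analysis. A volume comparison reduces the problem to minimizing the Hamiltonian, and an average over translations compares the periodic minimum with the Euclidean one. The proof also extends the critical result from integer to arbitrary real smoothness $s>\frac d2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Focusing Gibbs measures}

Let $d\in\N$, $s>\frac d2$, $p>2$, and $K>0$. This paper concerns the focusing Gibbs measure with a mass cutoff on $\T^d=(\R/\Z)^d$,
\begin{equation}\label{Gibbs}
d\rho(u)=Z^{-1}\ind_{\{\|u\|_{L^2(\T^d)}\le K\}}
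\exp\Big(\frac1p\|u\|_{L^p(\T^d)}^p\Big)\,d\mu(u).
\end{equation}
The reference measure $\mu$ is the Gaussian measure on mean-zero functions with formal density proportional to $\exp(-\frac12\|u\|_{\dot H^s(\T^d)}^2)$. In terms of the Fourier coefficients $\ft u(n)\in\C$, it is the product measure
\begin{equation}\label{gauss}
d\mu(u)=\prod_{n\in\Z^d\setminus\{0\}}\frac{w_n}{2\pi}
e^{-\frac12w_n|\ft u(n)|^2}\,d\ft u(n),
\qquad w_n=(2\pi|n|)^{2s}.
\end{equation}
The measure $\rho$ is associated with the fractional nonlinear Schr\"odinger equation, whose Hamiltonian on $X=\T^d$ or $\R^d$ is
\begin{equation}\label{Ham}
H_X(u)=\frac12\|u\|_{\dot H^s(X)}^2-\frac1p\|u\|_{L^p(X)}^p.
\end{equation}

Whether $Z$ is finite depends on the position of $p$ relative to the $L^2$-critical exponent $\frac{4s}d+2$. At that exponent, the Gagliardo--Nirenberg--Sobolev inequality reads
\begin{equation}\label{GNS}
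\|f\|_{L^p(\R^d)}^p\le C_{\textup{GNS}}
\|f\|_{\dot H^s(\R^d)}^2\|f\|_{L^2(\R^d)}^{p-2},
\end{equation}
and its best constant is attained by a nonzero $Q\in H^s(\R^d)$; see \cite[Theorem 2.1]{BFV}. As in \cite[Remark 2.4]{GLLOW}, we multiply $Q$ by a constant so that
\begin{equation}\label{Q}
H_{\R^d}(Q)=0.
\end{equation}
This determines $\|Q\|_{L^2(\R^d)}$, through $C_{\textup{GNS}}=\frac p2\|Q\|_{L^2(\R^d)}^{2-p}$.

It is known that $Z<\infty$ below the critical exponent and $Z=\infty$ above it. At the critical exponent, $Z$ is finite for $K<\|Q\|_{L^2(\R^d)}$ and infinite for $K>\|Q\|_{L^2(\R^d)}$. For $d=s=1$, these results come from the work of Lebowitz, Rose, and Speer \cite{LRS}, Bourgain \cite{Bo}, and Oh, Sosoe, and Tolomeo \cite{OSoT}; the last paper also proves finiteness at the threshold. Liang and Wang \cite{LW} treated general $s>\frac d2$.

When $Z=\infty$, one can ask how fast a regularized partition function grows. Oh, Seong, and Tolomeo \cite{OSeT} answered this question for a quartic interaction over a log-correlated field. Greco, Li, Liang, Oh, and Wang \cite{GLLOW} answered it for \eqref{Gibbs}, assuming $s\in\N$ in the critical case. Our purpose is to give a simpler proof of their theorems.

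\subsection{Main results}

Let $\P_N$ be the Fourier projection onto $\{|n|\le N\}$ on $\T^d$, and let $\P$ be the Fourier projection onto $\{|\xi|\le1\}$ on $\R^d$. The truncated partition function is
\begin{equation}\label{Z}
Z_{K,N}=\E_\mu\bigg[\ind_{\{\|\P_Nu\|_{L^2(\T^d)}\le K\}}
\exp\Big(\frac1p\|\P_Nu\|_{L^p(\T^d)}^p\Big)\bigg].
\end{equation}

\begin{theorem}[critical case]\label{THM:1}
Suppose that $d\in\N$, that $s>\frac d2$ is real, and that $p=\frac{4s}d+2$. If $K>\|Q\|_{L^2(\R^d)}$, then the constant
\[
\CC_K=-\inf\big\{H_{\R^d}(f):\ f=\P f,\ \|f\|_{L^2(\R^d)}=K\big\}
\]
is finite and positive, and
\[
\log Z_{K,N}=\CC_KN^{2s}+o(N^{2s})\qquad\text{as }N\to\infty.
\]
\end{theorem}

For $s\in\N$, this is \cite[Theorem 1.2]{GLLOW}. For non-integer $s$, that paper proves the lower bound and leaves the upper bound as an expectation; see \cite[Remarks 1.3 and 3.1]{GLLOW}. The second result is \cite[Theorem 1.4]{GLLOW}.

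\begin{theorem}[supercritical case]\label{THM:2}
Suppose that $d\in\N$, $s>\frac d2$, and $p>\frac{4s}d+2$. Let $C_B$ be the smallest constant such that $\|\P f\|_{L^p(\R^d)}^p\le C_B\|f\|_{L^2(\R^d)}^p$ for all $f\in L^2(\R^d)$. For every $K>0$,
\[
\log Z_{K,N}=C_B\frac{K^p}pN^{\frac{dp}2-d}+o\big(N^{\frac{dp}2-d}\big)
\qquad\text{as }N\to\infty.
\]
\end{theorem}

The argument in \cite{GLLOW} starts from the Bou\'e--Dupuis formula \cite{BD,BG}. Its lower bounds require an adapted process that approximates the Gaussian field, with estimates taken from \cite{TW,OSeT,LW}. Its critical upper bound passes from $\T^d$ to $\R^d$ using a spatial cutoff, a translation chosen by pigeonholing, and a band-limited approximation of the cutoff. The resulting errors are estimated by the Leibniz rule, which is where $s\in\N$ enters. Its supercritical upper bound rests on the proof of \cite[Lemma 2.2]{OSeT}.

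We replace these steps by two observations.

\smallskip
\begin{itemize}
\item[(i)] The integral \eqref{Z} has only $O(N^d)$ variables. Comparing the volumes of two balls shows that $\log Z_{K,N}$ equals the constrained maximum of $-H_{\T^d}$ up to $O(N^d\log N)$. This error is negligible because $2s>d$.

\smallskip
\item[(ii)] Let $\phi\ge0$ be band-limited, with integer translates summing to $1$. For periodic $u$, \emph{every} function $\phi\,u(\cdot+y)$ on $\R^d$ has mass at most that of $u$. We can therefore apply the Euclidean energy bound for all $y$ and average. Parseval's identity in $y$ then computes the averaged kinetic energy exactly, for any real $s$.
\end{itemize}
\smallskip

Step (i) is a crude form of Laplace's method. Direct finite-dimensional estimates were used for the lattice model by Chatterjee and Kirkpatrick \cite{CK}. In step (ii), the idea of multiplying a translate of $u$ by a band-limited cutoff comes from \cite{OSeT,GLLOW}; the simplification lies in the choice of $\phi$ and in averaging the whole Hamiltonian. Nonnegative band-limited partitions of unity are classical in approximation theory, where they define Levitan's polynomials \cite[Section 3]{Ga}. The averaged kinetic energy is computed as for coherent states \cite[Chapter 12]{LL}. Our test functions for the lower bound are those of \cite{OSeT,GLLOW}.

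Apart from the existence of $Q$, which is part of the statement of Theorem \ref{THM:1}, the proof uses no result from these references.

\begin{remark}
We define $\mu$ by the density in \cite[(1.2)]{GLLOW}, which is the normalization matching $\CC_K$. The random series in \cite[(1.3)]{GLLOW}, whose Gaussians have real and imaginary parts of variance $\frac12$, corresponds instead to replacing $w_n$ by $2w_n$ in \eqref{gauss}. Our proof applies equally to that convention once the kinetic term is doubled throughout, including in \eqref{Ham} and hence in \eqref{Q} and $\CC_K$. Theorem \ref{THM:2} is the same for both conventions.
\end{remark}

\section{Notations and preliminary lemmas}

\subsection{Notations}

From now on, $s>\frac d2$, $p\ge\frac{4s}d+2$, and $K>0$ are fixed, and $N\ge2$. Constants denoted by $C$, or implicit in $\les$ and $O(\cdot)$, depend only on $d,s,p,K$. Put
\begin{equation}\label{gamma}
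\g=\frac{dp}2-d,\qquad\text{so that}\qquad\g\ge2s>d\ge1.
\end{equation}
The critical case is $\g=2s$.

On both $\T^d$ and $\R^d$, we write $\ft f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, and $\|f\|_{\dot H^s}$ is the $\ell^2$- or $L^2$-norm of $(2\pi|\xi|)^s\ft f(\xi)$. Let $B_R=\{\xi\in\R^d:|\xi|\le R\}$ and $I=[-\frac12,\frac12)^d$.

Let $V_N$ be the span of the functions $e^{2\pi in\cdot x}$ with $0<|n|\le N$. Fourier coefficients identify $V_N$ with $\C^m$, where $m\les N^d$, and we use the corresponding Lebesgue measure. The periodic and Euclidean constraint sets are
\[
\BB_N=\{u\in V_N:\|u\|_{L^2(\T^d)}\le K\},\qquad
\A=\{f\in L^2(\R^d):f=\P f,\ \|f\|_{L^2(\R^d)}\le K\}.
\]
For $u\in V_N$, the Cauchy--Schwarz inequality gives $\|u\|_{L^\infty}\le m^{1/2}\|u\|_{L^2}$. Since $\|u\|_{L^p}^p\le\|u\|_{L^\infty}^{p-2}\|u\|_{L^2}^2$ and $2s\le\g$, we obtain the Bernstein inequalities
\begin{equation}\label{Bern}
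\|u\|_{L^p(\T^d)}^p\les N^\g\|u\|_{L^2(\T^d)}^p,\qquad
\|u\|_{\dot H^s(\T^d)}^2\les N^\g\|u\|_{L^2(\T^d)}^2.
\end{equation}
In the same way,
\begin{equation}\label{Bern2}
\|f\|_{L^p(\R^d)}+\|f\|_{\dot H^s(\R^d)}\les\|f\|_{L^2(\R^d)}
\qquad\text{whenever }f=\P f.
\end{equation}

\subsection{Variational formulation}

The first lemma reduces both theorems to the study of
\[
\Lambda_N=\max_{u\in\BB_N}\big(-H_{\T^d}(u)\big).
\]

\begin{lemma}\label{LEM:Laplace}
We have $\log Z_{K,N}=\Lambda_N+O(N^d\log N)$.
\end{lemma}

\begin{proof}
The ball $\BB_N$ has volume $|\BB_N|=(\pi K^2)^m/m!$. By \eqref{gauss},
\begin{equation}\label{L1}
Z_{K,N}=\frac{a_N}{|\BB_N|}\int_{\BB_N}e^{-H_{\T^d}(u)}du,
\qquad a_N=\frac1{m!}\prod_{0<|n|\le N}\frac{K^2w_n}2.
\end{equation}
Since $1\le w_n\le(2\pi N)^{2s}$ and $1\le m!\le m^m$, we have $|\log a_N|\les N^d\log N$. The upper bound now follows from $Z_{K,N}\le a_Ne^{\Lambda_N}$.

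For the lower bound, apply $|a^q-b^q|\le q\max(a,b)^{q-1}|a-b|$ to the two norms in \eqref{Ham}, with $q=2$ and $q=p$. By \eqref{Bern}, this gives
\begin{equation}\label{L2}
|H_{\T^d}(u)-H_{\T^d}(v)|\les N^\g\|u-v\|_{L^2(\T^d)},\qquad u,v\in\BB_N.
\end{equation}
Let $v\in\BB_N$ attain $\Lambda_N$, and put $\delta=N^{-\g}$. The ball $(1-\delta)v+\delta\BB_N$ lies in $\BB_N$ by convexity and has volume $\delta^{2m}|\BB_N|$. Its points are within $2K\delta$ of $v$, so $-H_{\T^d}\ge\Lambda_N-C$ on it by \eqref{L2}. Restricting the integral in \eqref{L1} to this ball yields
\[
Z_{K,N}\ge a_N\delta^{2m}e^{\Lambda_N-C}.
\]
As $|\log\delta^{2m}|\les N^d\log N$, the lemma follows.
\end{proof}

\subsection{The Euclidean problem}

Let $\lambda=1$ in the critical case and $\lambda=0$ in the supercritical case. In both cases, $R^{2s-\g}\ge\lambda$ for all $R>0$, and $R^{2s-\g}\to\lambda$ as $R\to\infty$. Define
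\[
E(f)=\frac1p\|f\|_{L^p(\R^d)}^p-\frac\lambda2\|f\|_{\dot H^s(\R^d)}^2,
\qquad\Lambda=\sup_{f\in\A}E(f).
\]
By \eqref{Bern2}, $E$ is bounded and $L^2$-continuous on $\A$.

Suppose that $\|g\|_{L^2(\R^d)}\le K$ and $\supp\ft g\subset B_R$. Then $f=R^{-d/2}g(\cdot/R)$ belongs to $\A$, and a change of variables gives
\begin{equation}\label{scale}
-H_{\R^d}(g)=R^\g\Big(\frac1p\|f\|_{L^p(\R^d)}^p
-\frac{R^{2s-\g}}2\|f\|_{\dot H^s(\R^d)}^2\Big)\le\Lambda R^\g.
\end{equation}

\begin{lemma}\label{LEM:const}
\textup{(i)} In the critical case, $\Lambda=\CC_K>0$ if $K>\|Q\|_{L^2(\R^d)}$.

\noindent
\textup{(ii)} In the supercritical case, $\Lambda=C_BK^p/p$ for every $K>0$.
\end{lemma}

\begin{proof}
(i) Put $t=K/\|Q\|_{L^2}>1$. By \eqref{Q},
\[
-H_{\R^d}(tQ)=\frac{t^p-t^2}2\|Q\|_{\dot H^s(\R^d)}^2>0.
\]
Let $g_R$ be the Fourier projection of $tQ$ onto $B_R$, so that $\|g_R\|_{L^2}\le K$. As $R\to\infty$, we have $g_R\to tQ$ in $H^s(\R^d)$, and hence in $L^p(\R^d)$. Thus $-H_{\R^d}(g_R)>0$ for large $R$, and \eqref{scale} shows that $\Lambda>0$.

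If $f\in\A$ has $E(f)>0$, then $\tau=K/\|f\|_{L^2}\ge1$ satisfies $E(\tau f)\ge\tau^2E(f)\ge E(f)$. The supremum defining $\Lambda$ may therefore be restricted to $\|f\|_{L^2}=K$. Since $E=-H_{\R^d}$, it equals $\CC_K$.

(ii) Here $E(f)=\frac1p\|f\|_{L^p}^p$. The claim follows from homogeneity and the fact that $\P$ is an orthogonal projection on $L^2(\R^d)$.
\end{proof}

\section{Critical and supercritical cases}

Since $\g>d$, Lemmas \ref{LEM:Laplace} and \ref{LEM:const} reduce Theorems \ref{THM:1} and \ref{THM:2} to the single statement
\begin{equation}\label{goal}
\lim_{N\to\infty}N^{-\g}\Lambda_N=\Lambda.
\end{equation}
We prove it for every $K>0$.

\subsection{Upper bound}\label{SUBSEC:up}

Fix a Schwartz function $\psi$ with $\|\psi\|_{L^2(\R^d)}=1$ and $\supp\ft\psi\subset B_{1/2}$. The kernel $|\psi|^2$ is nonnegative, has integral $1$, and has Fourier support in $B_1$. For $M\ge1$, define the Schwartz function
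\[
\phi_M=\ind_I*\big(M^d|\psi(M\,\cdot)|^2\big).
\]
Because the integer translates of $I$ tile $\R^d$, we have
\begin{equation}\label{phi}
\sum_{k\in\Z^d}\phi_M(x+k)=1,\qquad0\le\phi_M\le1,\qquad\supp\ft\phi_M\subset B_M.
\end{equation}
In particular, $\|\phi_M\|_{L^2}^2\le\int\phi_M=1$. The rescaled kernels form an approximate identity, so $\phi_M\to\ind_I$ in $L^p(\R^d)$, and
\begin{equation}\label{phi2}
\lim_{M\to\infty}\|\phi_M\|_{L^p(\R^d)}=1.
\end{equation}

Let $1\le M\le N$, and view $u\in\BB_N$ as a periodic function on $\R^d$. For $y\in\T^d$, set
\[
g_y(x)=\phi_M(x)u(x+y),\qquad\text{so that}\qquad
\ft g_y(\xi)=\sum_{|n|\le N}\ft u(n)e^{2\pi in\cdot y}\,\ft\phi_M(\xi-n).
\]
By \eqref{phi}, we have $\supp\ft g_y\subset B_{N+M}$ and
\[
\|g_y\|_{L^2(\R^d)}^2=\int_I\sum_{k\in\Z^d}\phi_M(x+k)^2\,|u(x+y)|^2dx
\le\|u\|_{L^2(\T^d)}^2\le K^2.
\]
Hence \eqref{scale} applies for every $y$:
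\begin{equation}\label{up1}
\frac1p\|g_y\|_{L^p(\R^d)}^p-\frac12\|g_y\|_{\dot H^s(\R^d)}^2\le\Lambda(N+M)^\g.
\end{equation}

We average the two terms over $y$. For the first, Fubini's theorem gives
\begin{equation}\label{up2}
\int_{\T^d}\|g_y\|_{L^p(\R^d)}^p\,dy=\|\phi_M\|_{L^p(\R^d)}^p\|u\|_{L^p(\T^d)}^p.
\end{equation}
For the second, Parseval's identity in $y$ gives
\begin{equation}\label{up3}
\begin{split}
\int_{\T^d}\|g_y\|_{\dot H^s(\R^d)}^2\,dy
&=\sum_{|n|\le N}|\ft u(n)|^2\int_{B_M}(2\pi|n+\xi|)^{2s}|\ft\phi_M(\xi)|^2d\xi\\
&\le\sum_{|n|\le N}|\ft u(n)|^2\big(2\pi(|n|+M)\big)^{2s}\\
&\le\|u\|_{\dot H^s(\T^d)}^2+CMN^{2s-1}.
\end{split}
\end{equation}
Here we used $\|\phi_M\|_{L^2}\le1$, and then the mean value theorem with $2s>1$ and $M\le N$.

Integrate \eqref{up1} in $y$ and insert \eqref{up2} and \eqref{up3}. Since $\|u\|_{L^p(\T^d)}^p\les N^\g$ by \eqref{Bern}, we get
\[
-H_{\T^d}(u)\le\Lambda(N+M)^\g
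+C\big(1-\|\phi_M\|_{L^p(\R^d)}^p\big)N^\g+CMN^{2s-1}
\]
for all $u\in\BB_N$. Taking $M=\sqrt N$ and using \eqref{gamma} and \eqref{phi2}, we conclude that
\[
\limsup_{N\to\infty}N^{-\g}\Lambda_N\le\Lambda.
\]

\subsection{Lower bound}

Take $f$ with $\ft f\in C_c^\infty(\{0<|\xi|<1\})$ and $\|f\|_{L^2(\R^d)}<K$. Such functions are $L^2$-dense in $\A$. Define $u_N\in V_N$ by
\[
u_N(x)=N^{-\frac d2}\sum_{n\in\Z^d}\ft f(n/N)e^{2\pi in\cdot x}.
\]
Each of the following three quantities is a Riemann sum, with mesh $1/N$, of a continuous compactly supported function of $\xi$. Therefore, as $N\to\infty$,
\[
\|u_N\|_{L^2(\T^d)}^2\to\|f\|_{L^2(\R^d)}^2,\qquad
N^{-2s}\|u_N\|_{\dot H^s(\T^d)}^2\to\|f\|_{\dot H^s(\R^d)}^2,\qquad
N^{-\frac d2}u_N(x/N)\to f(x),
\]
the last for every $x\in\R^d$. The first limit shows that $u_N\in\BB_N$ for large $N$. The third limit and Fatou's lemma give
\[
\liminf_{N\to\infty}N^{-\g}\|u_N\|_{L^p(\T^d)}^p
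=\liminf_{N\to\infty}\int_{NI}\big|N^{-\frac d2}u_N(x/N)\big|^pdx
\ge\|f\|_{L^p(\R^d)}^p.
\]
Together with the second limit and $N^{2s-\g}\to\lambda$, this yields
\[
\liminf_{N\to\infty}N^{-\g}\Lambda_N
\ge\liminf_{N\to\infty}N^{-\g}\big(-H_{\T^d}(u_N)\big)\ge E(f).
\]
Since $E$ is continuous on $\A$, the supremum of the right-hand side over these $f$ is $\Lambda$. This proves \eqref{goal}, and with it Theorems \ref{THM:1} and \ref{THM:2}. \qed

\begin{remark}
In the critical case with $K\le\|Q\|_{L^2(\R^d)}$, inequality \eqref{GNS} gives $E\le0=E(0)$ on $\A$, so $\Lambda=0$. Lemma \ref{LEM:Laplace} and \eqref{goal} then show that $\log Z_{K,N}=o(N^{2s})$, including at the threshold.
\end{remark}

\begin{remark}
The proof also covers the two variants in \cite[Remark 1.5]{GLLOW}.

\smallskip\noindent
(i) For the massive field, add the mode $n=0$ to $V_N$ and take $w_n=(1+4\pi^2|n|^2)^s$. Lemma \ref{LEM:Laplace} holds with the same proof, the kinetic energy now being $\frac12\sum w_n|\ft u(n)|^2$. For $|n|\le N$,
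\[
0\le w_n-(2\pi|n|)^{2s}\le(1+2\pi|n|)^{2s}-(2\pi|n|)^{2s}\les N^{2s-1},
\]
so the Hamiltonian changes by $o(N^\g)$ uniformly on $\BB_N$. Subsection \ref{SUBSEC:up} never uses $\ft u(0)=0$, so \eqref{goal} is unaffected.

\smallskip\noindent
(ii) For real-valued fields, Lemma \ref{LEM:Laplace} is proved in the same way with $\R^m$ in place of $\C^m$. The function $g_y$ is real when $u$ is, and $u_N$ is real when $f$ is. Thus the limit in \eqref{goal} becomes the supremum of $E$ over real $f\in\A$. This is still $\Lambda$. Indeed, any $f\in\A$ can be written as $\sqrt\theta f_1+i\sqrt{1-\theta}f_2$ with real $f_1,f_2\in\A$ and $\theta\in[0,1]$, and convexity of $t\mapsto t^{p/2}$ gives $E(f)\le\theta E(f_1)+(1-\theta)E(f_2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
N.~Barashkov, M.~Gubinelli,
{\it A variational method for $\Phi^4_3$},
Duke Math. J. 169 (2020), 3339--3415.

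\bibitem{BFV}
J.~Bellazzini, R.~L.~Frank, N.~Visciglia,
{\it Maximizers for Gagliardo--Nirenberg inequalities and related non-local problems},
Math. Ann. 360 (2014), 653--673.

\bibitem{BD}
M.~Bou\'e, P.~Dupuis,
{\it A variational representation for certain functionals of Brownian motion},
Ann. Probab. 26 (1998), 1641--1659.

\bibitem{Bo}
J.~Bourgain,
{\it Periodic nonlinear Schr\"odinger equation and invariant measures},
Comm. Math. Phys. 166 (1994), 1--26.

\bibitem{CK}
S.~Chatterjee, K.~Kirkpatrick,
{\it Probabilistic methods for discrete nonlinear Schr\"odinger equations},
Comm. Pure Appl. Math. 65 (2012), 727--757.

\bibitem{Ga}
M.~I.~Ganzburg,
{\it Sharp constants of approximation theory. I. Multivariate Bernstein--Nikolskii type inequalities},
arXiv:1901.04400.

\bibitem{GLLOW}
D.~Greco, G.~Li, R.~Liang, T.~Oh, Y.~Wang,
{\it Optimal divergence rate of the focusing Gibbs measures},
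arXiv:2310.08783.

\bibitem{LRS}
J.~L.~Lebowitz, H.~A.~Rose, E.~R.~Speer,
{\it Statistical mechanics of the nonlinear Schr\"odinger equation},
J. Statist. Phys. 50 (1988), 657--687.

\bibitem{LW}
R.~Liang, Y.~Wang,
{\it Gibbs measure for the focusing fractional NLS on the torus},
SIAM J. Math. Anal. 54 (2022), 6096--6118.

\bibitem{LL}
E.~H.~Lieb, M.~Loss,
{\it Analysis}, second edition,
Graduate Studies in Mathematics 14, American Mathematical Society, 2001.

\bibitem{OSeT}
T.~Oh, K.~Seong, L.~Tolomeo,
{\it A remark on Gibbs measures with log-correlated Gaussian fields},
Forum Math. Sigma 12 (2024); arXiv:2012.06729.

\bibitem{OSoT}
T.~Oh, P.~Sosoe, L.~Tolomeo,
{\it Optimal integrability threshold for Gibbs measures associated with focusing NLS on the torus},
Invent. Math. 227 (2022), 1323--1429.

\bibitem{TW}
L.~Tolomeo, H.~Weber,
{\it Phase transition for invariant measures of the focusing Schr\"odinger equation},
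arXiv:2306.07697.

\end{thebibliography}

\end{document}
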